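\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vout}{\mathit{out}}
\newcommand{\vmid}{\mathit{mid}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Creatures in Schmidt's game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The Axiom of Determinacy does not imply the determinacy of Schmidt's game in the plane, the case left open by Crone, Fishman and Jackson. If the first player may choose the initial radius, it does not suffice even on the line.
\end{abstract}

\section{Introduction}

Shelah and Zapletal \cite{SZ} studied tree forcings by attaching infinite games to them. Two features of their games make sense far away from forcing:

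\begin{enumerate}
\item a run proceeds in stages, at each of which one player presents a \emph{creature}, that is, a node with a set of possible successors, and the other player selects one successor;
\item the payoff set has the form $D\cup f^{-1}A$, where a fixed Borel set $D$ enforces the rules, a fixed Borel function $f$ extracts a real from a correct run, and only $A$ varies.
\end{enumerate}

The identity of the winner then tells us something about $A$. Our constructions resemble this scheme, but concern a game whose moves are prescribed in advance, so that the creatures have to be built into the payoff set.

The game is due to Schmidt \cite{schmidt}. Fix $\alpha,\beta\in(0,1)$, a dimension $d\geq1$ and a \emph{target} $T\subset\R^d$. Adam plays a closed Euclidean ball $B_0$, Eve plays a ball $B_1\subset B_0$ whose radius is $\alpha$ times that of $B_0$, Adam plays a ball $B_2\subset B_1$ whose radius is $\beta$ times that of $B_1$, and so on. Eve wins if the \emph{outcome}, the unique point of $\bigcap_jB_j$, belongs to $T$. We write $G_d(T)$ for this game, and $G_d(\rho,T)$ for the version in which $B_0$ must have radius $\rho$. The moves are reals, so the Axiom of Real Determinacy $\AD_\R$ determines all these games. The question is when the much weaker Axiom of Determinacy $\AD$ is enough. Here is what is known.

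\begin{example}
If $1-2\alpha+\alpha\beta\leq0$ or $1-2\beta+\alpha\beta\leq0$, then one of the players can undo the moves of the other, and the game is essentially trivial \cite{schmidt}. We call such pairs $(\alpha,\beta)$ \emph{degenerate}. All pairs with $\alpha=\beta$ or with $\alpha,\beta\leq1/2$ are nondegenerate.
\end{example}

\begin{example}
\label{line}
Crone, Fishman and Jackson \cite{CFJ} proved that under $\AD$ the game $G_1(\rho,T)$ is determined, for all $\alpha,\beta,\rho$ and $T$.
\end{example}

\begin{example}
\label{space}
The same authors proved that for $d\geq3$, $\AD$ does not imply the determinacy of the games $G_d(\rho,T)$.
\end{example}

Two cases remain. The first is the plane, which is left open in \cite{CFJ}. The second is the game on the line in its original form, with the radius chosen by Adam. Example~\ref{line} gives either a win for Adam or a winning strategy for Eve for each $\rho$ separately, but it gives no way to select these strategies. We know of no later work deciding either case.

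We settle both, for all nondegenerate parameters. Recall that \emph{Uniformization} is the statement that every subset of $2^\omega\times2^\omega$ with all vertical sections nonempty contains the graph of a function defined on $2^\omega$. Under $\AD$ it fails in $L(\R)$.

\begin{theorem}
\label{main}
(ZF) Let $(\alpha,\beta)$ be nondegenerate and let $\rho>0$.
\begin{enumerate}
\item If $d\geq1$ and $G_d(\rho,T)$ is determined for every $T$, then $\AD$ holds.
\item If $d\geq2$ and $G_d(\rho,T)$ is determined for every $T$, then Uniformization holds.
\item If $d\geq1$ and $G_d(T)$ is determined for every $T$, then Uniformization holds.
\end{enumerate}
\end{theorem}

With a theorem of Martin and Woodin, this identifies the exact strength of the planar game: over ZF+DC its determinacy is equivalent to $\AD_\R$.

The idea of using forced tangent moves to encode a relation that cannot be uniformized comes from Example~\ref{space}. There Eve selects a real in a single move, by choosing one of continuum many directions. This device is not available in the plane, where only countably many discs of a given radius can touch a set in three points without their interiors meeting it. We spread Eve's choice over infinitely many creatures with two successors each, and keep a real parameter frozen while she chooses. In the plane the parameter is the abscissa of Adam's first move, and the main work is to punish Eve if she disturbs it. On the line the parameter is the radius, and the main work is to make the outcome remember it. The numbers $r_j$ used throughout come from Schmidt's strategy of pushing in a fixed direction \cite{schmidt}.

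Section 2 reformulates the game and proves item (1) of Theorem~\ref{main}. Sections 3 and 4 prove items (2) and (3). Section 5 treats the degenerate pairs and draws the conclusions.

We work in ZF unless another theory is indicated. The pair $(\alpha,\beta)$ is fixed, and it is nondegenerate in Sections 2--4. We put $\lambda=\alpha\beta$. The ball $B_j$ is \emph{move} $j$, so Adam makes the even moves; its center is $z_j$ and its radius is $\rho_j$. Strategies are single-valued. Whenever we let a player choose among several balls, the set of possible centers will be compact or will have nonempty interior, and the player takes its lexicographically least point or its first rational point. Thus no form of choice is hidden in the constructions.

\section{The game on the line}

It helps to replace each ball by a smaller one, which measures what its player can actually guarantee.

\begin{definition}
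Put
\[
r_0=\rho_0\,\frac{1-2\alpha+\lambda}{1-\lambda},\qquad
r_1=\alpha\rho_0\,\frac{1-2\beta+\lambda}{1-\lambda},\qquad
r_{j+2}=\lambda r_j .
\]
These numbers are positive, and a direct computation gives $r_j+r_{j+1}=\rho_j-\rho_{j+1}$. The \emph{core} of move $j$ is the closed ball $N_j$ with center $z_j$ and radius $r_j$.
\end{definition}

The rule $B_{j+1}\subset B_j$ says that $|z_{j+1}-z_j|\leq r_j+r_{j+1}$. So \emph{a move is legal if and only if its core meets the previous core}. From now on we describe moves by their cores.

A player can always keep his cores nested. Indeed, the point
\[
p=\frac{r_{j+1}z_j+r_jz_{j+1}}{r_j+r_{j+1}}
\]
lies in $N_j\cap N_{j+1}$, so $p+\lambda(N_j-p)$ is a legal core for move $j+2$, and it is contained in $N_j$. A player who makes this move is said to \emph{hold}. If we ask a player to hold at his first move, where this makes no sense, Adam centers his ball at the origin and Eve repeats Adam's center.

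\begin{lemma}
\label{basic}
\begin{enumerate}
\item If the player who made move $j$ holds at all his later moves up to and including his move $i$, then the outcome is within $\rho_i$ of $N_j$. If he holds forever, the outcome lies in $N_j$.
\item Let $d\leq d'$ and $T\subset\R^d$. A player who has a winning strategy in $G_{d'}(\rho,T\times\R^{d'-d})$ has one in $G_d(\rho,T)$. The same is true of the games with free radius.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, $z_i\in N_j$ and the outcome lies in $B_i$. For the second, the player lifts each center played by his opponent, copying the last $d'-d$ coordinates from the previous center (and using zeros at move $0$). He then projects the answer given by his strategy. Lifting preserves the length of a step and projection does not increase it.
\end{proof}

By item (2), it suffices to prove each part of Theorem~\ref{main} in the lowest dimension mentioned. For the rest of this section $d=1$.

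\begin{definition}
Let $p,g>0$. The \emph{standard $(p,g)$-grid} is the set $\bigcup_{i\in\Z}[i(p+g),\,i(p+g)+p]$, and a \emph{$(p,g)$-grid} is any translate of it. Its components are its \emph{pieces}, and the components of its complement are its \emph{gaps}.
\end{definition}

\begin{lemma}
\label{grid}
Fix a $(p,g)$-grid. Suppose that the last core played has length $h$, and the next one is to have length $h'$.
\begin{enumerate}
\item If $h\geq g$ and $h'\leq p$, there is a legal core contained in the grid.
\item If $h>p$ and $h'<g$, there is a legal core disjoint from the grid.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the last core does not fit into an open gap, so it meets a piece. In the second case it does not fit into a piece, so it meets a gap. In either case the piece or gap contains a closed interval of length $h'$ through any one of its points.
\end{proof}

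These grids are the creatures on the line.

\begin{definition}
\label{creature}
Let $0<\delta<\min(r_j,r_{j+1})/5$ and put $\ell=2r_{j+1}$. The \emph{creature at move $j$ with tolerance $\delta$} is the standard $(\ell,2r_j)$-grid, together with the following \emph{value} of a real $z$. If for some piece $[u,u+\ell]$ the real $z$ lies in
\[
[u-\delta,\,u+\ell/3],\qquad (u+\ell/3,\,u+2\ell/3),\qquad\text{or}\qquad [u+2\ell/3,\,u+\ell+\delta],
\]
then its value is $0$, $\vmid$, or $1$ respectively. Otherwise its value is $\vout$. The player who makes move $j+1$ is the \emph{builder} of the creature, and the other player is its \emph{chooser}.
\end{definition}

\begin{lemma}
\label{digit}
Whatever was played before:
\begin{enumerate}
\item at move $j+1$ the builder can play a core such that no point within $\delta$ of it has value $\vout$;
\item at move $j+2$, given $i\in\{0,1\}$, the chooser can play a core such that every point within $\delta$ of it has value $i$ or $\vout$.
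\end{enumerate}
Moreover, points of value $0$ are more than $2\delta$ away from points of value $1$.
\end{lemma}

\begin{proof}
The first item is Lemma~\ref{grid}(1). For the second, assume by symmetry that $i=0$. The points of value $\vmid$ or $1$ lie in the intervals $[u+\ell/3,u+\ell+\delta]$. The closed $\delta$-neighborhood of the union of these intervals is a grid with pieces of length $2\ell/3+3\delta<\ell$ and gaps of length $2r_j+\ell/3-3\delta>2r_{j+2}$. Lemma~\ref{grid}(2) gives a core disjoint from it. The last sentence follows from $\ell/3>2\delta$ and $2r_j-2\delta>2\delta$.
\end{proof}

Fix the initial radius $\rho$. Choose $0=j_0<j_1<\dots$ with $j_k\equiv k\pmod 2$ and $j_{k+1}\geq j_k+5$, increasing so fast that
\[
\delta_k=\rho_{j_{k+1}-2}<\min(r_{j_k},r_{j_k+1})/5 .
\]
Let $v_k(z)$ be the value of $z$ for the creature at move $j_k$ with tolerance $\delta_k$. The chooser of this creature is Adam for even $k$ and Eve for odd $k$. Call the value $\vout$ a \emph{foul} of the builder, and the value $\vmid$ a \emph{foul} of the chooser. Let $C$ be the set of reals with no foul, let $f(z)=\langle v_k(z):k\in\omega\rangle\in2^\omega$ for $z\in C$, and let $D$ be the set of reals whose first foul is Adam's. All three objects are Borel.

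\begin{lemma}
\label{integer}
Let $A\subset2^\omega$. A player who has a winning strategy in $G_1(\rho,D\cup f^{-1}A)$ also has one in the integer game in which Adam and Eve alternately play binary digits and Eve wins if the resulting sequence is in $A$.
\end{lemma}

\begin{proof}
Let $W$ be the player with a winning strategy $\tau$, and let $V$ be the other player. To play the integer game, $W$ simulates a run of Schmidt's game against $\tau$. In this run $V$ makes the moves given by Lemma~\ref{digit} at all the creatures, and holds at all other moves. When $V$ is the chooser of the $k$-th creature, the digit he uses is the $k$-th digit of the integer game. When $W$ is the chooser, the simulation is continued through move $j_{k+1}-2$. At most one of the values $0,1$ is then taken within $\delta_k$ of the current center, and $W$ plays that value as the $k$-th digit, or $0$ if there is none. This happens before the next digit of $V$ is needed.

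Let $z$ be the outcome. By Lemma~\ref{basic}(1), $z$ is within $\delta_k$ of the core which $V$ played at the $k$-th creature. So $V$ commits no foul. Since $\tau$ wins, $W$ commits none either, and $z\in C$. The digits of $V$ agree with $f(z)$ by Lemma~\ref{digit}(2). The digits of $W$ agree with $f(z)$ because $z\in B_{j_{k+1}-2}$. So $f(z)$ is the run of the integer game, and $W$ has won it.
\end{proof}

The determinacy of all games on $\{0,1\}$ is equivalent to $\AD$, so Theorem~\ref{main}(1) follows.

\section{The game in the plane}

Now let $d=2$ and fix the initial radius $\rho$. A \emph{strip} is a set $\R\times I$, where $I$ is an interval; its \emph{height} is the length of $I$. A disc is \emph{inscribed} in a closed strip \emph{at} $x$ if it is tangent to both edges and its center has abscissa $x$. If an open strip meets the last core played and its height exceeds the diameter of the next core, then the next player can play a core inside the strip and hold forever. This puts the outcome in the strip, and we say that the player \emph{escapes} into it.

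We need some constants. Put $a=r_1/r_0$ and $e=a/\lambda$, fix $\gamma$ with $2a<\gamma<2e$, and put
\[
\eta=\min(2e-\gamma,1),\qquad K=\sqrt{4+2\gamma}+1+2e .
\]
Then choose an integer $L\geq1$ so large that $\Lambda=\lambda^L$ satisfies
\begin{equation}
\label{small}
(3+\gamma)\Lambda<1,\qquad \sqrt\Lambda\leq\frac1{102},\qquad 36K\sqrt\Lambda<\sqrt\eta .
\end{equation}
\emph{Stage} $k$ consists of the moves $2kL,\dots,2(k+1)L-1$. It begins with a core of Adam's of radius $R_k=r_0\Lambda^k$. Eve's first core in this stage has radius $aR_k$, and her last core has radius $eR_{k+1}$.

Let $P\subset[0,1]$ be the middle third Cantor set, identified with $2^\omega$. We use its porosity in the following form:
\begin{equation}
\label{porous}
\begin{gathered}
\text{every closed interval of length $2w$ contains}\\
\text{a point at distance at least $w/18$ from $P$.}
\end{gathered}
\end{equation}
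To see this for $w>0$, take $n\in\Z$ with $3^{-n}\leq w<3^{-n+1}$. The interval contains a triadic interval of length $3^{-n}$, whose open middle third misses $P$. Its midpoint is as required.

The creatures in the plane are strips with two distinguished substrips.

\begin{definition}
We define closed strips $S_s$ of height $2R_{|s|}$, where $s$ is a finite binary sequence which is empty or begins with $1$. Let $S_\emptyset=\R\times[-R_0,R_0]$. If $s$ has length $k>0$, cut $S_s$, from top to bottom, into five strips:
\begin{itemize}
\item the closed strip $S_{s^\smallfrown1}$, of height $2R_{k+1}$;
\item an open \emph{gap} of height $\gamma R_{k+1}$;
\item a closed \emph{middle} $M_s$;
\item another open gap of height $\gamma R_{k+1}$;
\item the closed strip $S_{s^\smallfrown0}$, of height $2R_{k+1}$.
\end{itemize}
Cut $S_\emptyset$ in the same way but omit the last two strips, so that $M_\emptyset$ reaches down to the lower edge of $S_\emptyset$.

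For $y\in2^\omega$, the strips indexed by the initial segments of $1^\smallfrown y$ intersect in a horizontal line $\R\times\{h(y)\}$. Let $C=\{(x,h(y)):x\in P,\ y\in2^\omega\}$, and define $f:C\to2^\omega\times2^\omega$ by $f(x,h(y))=(x,y)$. Let $D$ be the union of $\R^2\setminus S_\emptyset$, all the gaps, and the set $\{(x,-R_0):x\notin P\}$.
\end{definition}

By (\ref{small}), the height of $M_s$ exceeds $2R_{|s|+1}$. The interiors of the middles are disjoint from $C\cup D$, and the lines $\R\times\{h(y)\}$ are disjoint from $D$. By induction on $|s|$, each edge of $S_s$ is bordered on the outside by an open strip which is contained in $D$ and has height $\gamma R_{|s|}$.

\begin{lemma}
\label{plane}
Let $A\subset2^\omega\times2^\omega$, and consider the game $G_2(\rho,D\cup f^{-1}A)$.
\begin{enumerate}
\item Adam has a winning strategy if and only if some vertical section of $A$ is empty.
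\item Eve has a winning strategy if and only if $A$ contains the graph of a function defined on $2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that Adam controls the first coordinate of $f$ and Eve controls the second.

\begin{claim}
\label{eve}
If Adam's first core is inscribed in $S_\emptyset$ at a point $x\in P$, then for every $y\in2^\omega$ Eve has a strategy, defined from $y$, which puts the outcome in $D\cup\{(x,h(y))\}$. After any other first move she has a strategy which puts the outcome in $D$.
\end{claim}

If the first core is not contained in $S_\emptyset$, Eve escapes into the complement of $S_\emptyset$. If it is inscribed at some $x\notin P$, she plays the core tangent to $S_\emptyset$ from below at $(x,-R_0)$ and holds forever. This core is contained in $D$.

In the remaining case put $c=1^\smallfrown y$. Suppose that stage $k$ begins with the core inscribed in $S=S_{c\restriction k}$ at $x$. Let $p$ be the point with abscissa $x$ on the upper edge of $S$ if $c(k)=1$, and on the lower edge if $c(k)=0$. Let $O\subset D$ be the open strip of height $\gamma R_k$ which borders this edge. Eve plays the core tangent to $S$ at $p$ from the outside. Since $2a<\gamma$, it is contained in $O\cup\{p\}$. If Adam's answer meets $O$, she escapes into $O$. Otherwise his answer contains $p$ and misses $O$, so it is tangent to the edge at $p$ from the inside, and Eve can repeat her maneuver. Unless she escapes, stage $k+1$ therefore begins with the core inscribed in $S_{c\restriction(k+1)}$ at $x$. If she never escapes, the outcome is $(x,h(y))$. This proves Claim~\ref{eve}.

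\begin{claim}
\label{adam}
For every $x\in P$ Adam has a strategy $\sigma_x$, defined from $x$, such that the outcome is never in $D$, and has abscissa $x$ whenever it is in $C$.
\end{claim}

Adam starts with the core inscribed in $S_\emptyset$ at $x_0=x$. Suppose that stage $k$ begins with the core $N$ inscribed in $S_s$ at $x_k$, where $|s|=k$. Write $R=R_k$ and $R'=R_{k+1}$. Adam holds for the rest of the stage. Consequently Eve's last core $E$ of the stage, whose radius is $eR'$, contains a point $p=(p_1,p_2)\in N$.

Two situations end the matter at once. If $E$ meets the interior of $M_s$, Adam escapes into it. If $k=0$ and $E$ contains $(x,-R_0)$, he plays the core tangent to the lower edge of $S_\emptyset$ at this point from the inside, and holds forever. In both situations the outcome is outside $C\cup D$; in the second we use that $x\in P$.

Otherwise the convex set $E$ lies on one side of the interior of $M_s$, and if $k=0$ it lies on the upper side. By symmetry assume that it lies on the upper side. Let $I$ be the set of all $x'$ such that the disc inscribed in $S_{s^\smallfrown1}$ at $x'$ meets $E$. We will see that $I$ is nonempty, so it is a compact interval. Adam lets $x_{k+1}$ be the least among the points of $I$ farthest from $P$, and begins the next stage with the core inscribed in $S_{s^\smallfrown1}$ at $x_{k+1}$. This defines $\sigma_x$.

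Put $d_k=\dist(x_k,P)$. Measure the \emph{depth} of a point downward from the upper edge of $S_s$. All points of $E$ have depth at most $(2+\gamma)R'$. Let $t\geq0$ be the depth of $p$, and put $u=|p_1-x_k|$. Since $p\in N$,
\begin{equation}
\label{depth}
u^2\leq2Rt-t^2\leq2Rt .
\end{equation}
Also, if a point $q=(q_1,q_2)\in E\cap S_{s^\smallfrown1}$ is at distance $t'\leq R'$ from one of the edges of $S_{s^\smallfrown1}$, then
\begin{equation}
\label{room}
[q_1-\sqrt{R't'},\ q_1+\sqrt{R't'}\,]\subset I,
\end{equation}
because $R't'\leq2R't'-t'^2$. There are two cases.

\emph{A deep stage: $t>R'$.} The top point of $E$ has depth at most $(2+\gamma-2e)R'\leq(2-\eta)R'$. Hence $E$ contains a point whose depth is between $R'$ and $(2-\eta)R'$. Its distance from the lower edge of $S_{s^\smallfrown1}$ is between $\eta R'$ and $R'$. By (\ref{room}) and (\ref{porous}), $I$ is nonempty and
\begin{equation}
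\label{deep}
\frac{d_{k+1}}{R_{k+1}}\geq\frac{\sqrt\eta}{18}>2K\sqrt\Lambda .
\end{equation}

\emph{A shallow stage: $t\leq R'$.} By (\ref{room}), $I$ contains $[p_1-w,p_1+w]$, where $w=\sqrt{R't}$. By (\ref{depth}), $w\geq u\sqrt{\Lambda/2}$. If $u\leq d_k/2$, then $d_{k+1}\geq\dist(p_1,P)\geq d_k/2$. If $u>d_k/2$, then (\ref{porous}) gives $d_{k+1}\geq w/18\geq d_k\sqrt\Lambda/51$. In both cases (\ref{small}) yields
\begin{equation}
\label{shallow}
\frac{d_{k+1}}{R_{k+1}}\geq2\,\frac{d_k}{R_k}.
\end{equation}

At a stage of either kind, $|x_{k+1}-p_1|\leq(1+2e)R'$, and $u\leq\sqrt{(4+2\gamma)RR'}$ by (\ref{depth}). Therefore
\begin{equation}
\label{drift}
|x_{k+1}-x_k|\leq K\sqrt\Lambda\,R_k .
\end{equation}

Now suppose that the run passes through all the stages in this way. The outcome is then $(x_\infty,h(y))$ for some $y$, where $x_\infty=\lim_kx_k$. In particular it is not in $D$. By (\ref{drift}), $|x_\infty-x_k|\leq2K\sqrt\Lambda\,R_k$ for every $k$.

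If some $d_k$ is positive, then (\ref{deep}) and (\ref{shallow}) give an $n$ with $d_n>2K\sqrt\Lambda\,R_n$. So $x_\infty\notin P$, and the outcome is not in $C$. If all the $d_k$ vanish, then every stage is shallow and every interval $I$ is contained in $P$, hence is a single point. This forces $w=0$, so $t=u=0$ and $x_{k+1}=p_1=x_k$. Thus $x_\infty=x$, and Claim~\ref{adam} is proved.

The lemma follows. If the section $A_x$ is empty, then $\sigma_x$ is winning for Adam. If no section is empty, then any strategy of Adam's is defeated by Claim~\ref{eve}, with $y$ taken from the section named by its first move. If $A$ contains the graph of $F$, then Eve wins by using Claim~\ref{eve} with $y=F(x)$. Finally, let $\tau$ be a winning strategy for Eve, and let $z_x$ be the outcome of the run of $\sigma_x$ against $\tau$. By Claim~\ref{adam}, $z_x\in f^{-1}A$ and the first coordinate of $f(z_x)$ is $x$. So $\{f(z_x):x\in P\}$ is the graph of a function, and it is contained in $A$.
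\end{proof}

Theorem~\ref{main}(2) is an immediate consequence. Note the role of the square root in (\ref{room}). When Eve shifts the abscissa by $u$, she gives Adam room of order $u\sqrt\Lambda$, while the scale of the game shrinks by the much smaller factor $\Lambda$. This is why an arbitrarily small deviation eventually costs her the game.

\section{The game with free radius}

We return to $d=1$ and let Adam choose the radius. The previous construction has no direct analogue here. Adam may start inside any open set, so a target which is not dense is a trivial win for him. Instead we use grids to test the size of the cores.

Write Adam's initial radius as $t\lambda^m$ with $t\in(\lambda,1]$ and $m\in\Z$, and call $t$ the \emph{scale} of the run. In this section the moves are numbered starting from $2m$. Then $r_j=t\bar r_j$ and $\rho_j=t\bar\rho_j$, where $\bar r_j$ and $\bar\rho_j$ are the numbers belonging to the initial radius $1$, extended to all $j\in\Z$ by $\bar r_{j+2}=\lambda\bar r_j$ and $\bar\rho_{j+2}=\lambda\bar\rho_j$.

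Fix a closed interval $J\subset(\lambda,1)$ of positive length. Choose $\theta_k\in J$ and positive $\varepsilon_k\to0$ such that $\lambda<\theta_k-2\varepsilon_k$ and $\theta_k+2\varepsilon_k<1$, and such that every $t\in J$ satisfies $|t-\theta_k|\leq\varepsilon_k$ for infinitely many $k$. Then choose positive odd numbers $i_0<j_0<i_1<j_1<\dots$, consecutive ones at least $6$ apart, increasing so fast that
\begin{align*}
\delta_k&=\bar\rho_{j_k-2}<\varepsilon_k\min(\bar r_{i_k},\bar r_{i_k+1})/2,\\
\delta'_k&=\bar\rho_{i_{k+1}-2}<\lambda\min(\bar r_{j_k},\bar r_{j_k+1})/5 .
\end{align*}

\begin{definition}
Let $\Gamma_k$ be the standard $\bigl(2(\theta_k+\varepsilon_k)\bar r_{i_k+1},\ 2(\theta_k-\varepsilon_k)\bar r_{i_k}\bigr)$-grid. A real \emph{passes test} $k$ if it is within $\delta_k$ of $\Gamma_k$.

For $t\in J$, let $v^t_k(z)$ be the value of $z$ for the creature at move $j_k$ with tolerance $\delta'_k$, formed with the radii $r_j=t\bar r_j$. Its builder is Adam. Define $f_t(z)\in2^\omega$ by letting $f_t(z)(k)=0$ exactly when $v^t_k(z)=0$. A real $z$ \emph{remembers} $t\in J$ if it passes every test $k$ with $|t-\theta_k|\leq\varepsilon_k$, and $v^t_k(z)\neq\vout$ for every $k$.

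For $A\subset J\times2^\omega$, let $T_A$ be the set of all reals $z$ such that, for every $t$ which $z$ remembers, $f_t(z)$ differs in only finitely many places from some element of the section $A_t$.
\end{definition}

\begin{lemma}
\label{free}
Let $A\subset J\times2^\omega$, and consider the game $G_1(T_A)$.
\begin{enumerate}
\item Adam has a winning strategy if and only if $A_t$ is empty for some $t\in J$.
\item Eve has a winning strategy if and only if $A$ contains the graph of a function defined on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Again there is one claim for each player.

\begin{claim}
\label{mark}
For every $t\in J$ Adam has a strategy $\sigma_t$, defined from $t$, such that the outcome remembers $t$.
\end{claim}

Adam starts with the radius $t$. Suppose that $|t-\theta_k|\leq\varepsilon_k$. Eve's core at move $i_k$ is at least as long as the gaps of $\Gamma_k$, and Adam's next core is at most as long as its pieces. So by Lemma~\ref{grid}(1) he can play inside $\Gamma_k$ at move $i_k+1$, and he does. At every move $j_k+1$ he plays as in Lemma~\ref{digit}(1). At all other moves he holds. By Lemma~\ref{basic}(1), the outcome is within $\delta_k$ of his core at move $i_k+1$ and within $\delta_k'$ of his core at move $j_k+1$. This proves the claim.

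\begin{claim}
\label{erase}
Suppose that Adam's first move has scale $t$, and let $y\in2^\omega$. Eve has a strategy, defined from $y$ and the first move, such that the outcome $z$ remembers no $t'\neq t$, and if $z$ remembers $t$ then $f_t(z)$ differs from $y$ in only finitely many places.
\end{claim}

Eve ignores the finitely many $k$ with $i_k<2m$. Consider any other $k$, and write $i,\theta,\varepsilon$ for $i_k,\theta_k,\varepsilon_k$. The closed $2\delta_k$-neighborhood of $\Gamma_k$ is a $(p,g)$-grid with
\[
p<2(\theta+2\varepsilon)\bar r_{i+1},\qquad g>2(\theta-2\varepsilon)\bar r_i .
\]
If $|t-\theta|>2\varepsilon$, then Eve can play a core disjoint from this grid, by Lemma~\ref{grid}(2):
\begin{itemize}
\item if $t<\theta-2\varepsilon$, she does so at move $i$, where Adam's last core has length $2t\bar r_{i+1}/\lambda>2\bar r_{i+1}>p$ and hers has length $2t\bar r_i<g$;
\item if $t>\theta+2\varepsilon$, she does so at move $i+2$, where Adam's last core has length $2t\bar r_{i+1}>p$ and hers has length $2\lambda t\bar r_i\leq2\lambda\bar r_i<g$.
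\end{itemize}
If $t\in J$, then at move $j_k+2$ she plays as in Lemma~\ref{digit}(2), with the digit $y(k)$. At all other moves she holds.

By Lemma~\ref{basic}(1), for all sufficiently large $k$ the outcome $z$ fails test $k$ whenever $|t-\theta_k|>2\varepsilon_k$. Let $t'\in J$ be different from $t$. There are infinitely many $k$ with $|t'-\theta_k|\leq\varepsilon_k$, and since $\varepsilon_k\to0$, all but finitely many of them satisfy $|t-\theta_k|>2\varepsilon_k$. So $z$ does not remember $t'$. If $t\in J$, then for all sufficiently large $k$ the value $v^t_k(z)$ is $y(k)$ or $\vout$, and the second possibility is excluded if $z$ remembers $t$. This proves Claim~\ref{erase}.

If $A_t$ is empty, then $\sigma_t$ is winning for Adam. If no section is empty, then any strategy of Adam's is defeated by Claim~\ref{erase}, with $y\in A_t$ if its scale $t$ is in $J$, and with $y$ constantly zero if not. In the same way, a function whose graph is contained in $A$ gives a winning strategy for Eve. Conversely, let $\tau$ be a winning strategy for Eve, and for $t\in J$ let $z_t$ be the outcome of the run of $\sigma_t$ against $\tau$. Then $z_t\in T_A$ remembers $t$, so some finite modification of $f_t(z_t)$ belongs to $A_t$. Assign to $t$ the first such modification in a fixed enumeration of the finite sets of coordinates.
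\end{proof}

Since $J$ contains a copy of $2^\omega$, Theorem~\ref{main}(3) follows. This completes the proof of Theorem~\ref{main}.

\section{The dichotomies}

It remains to put the results together. We first dispose of the degenerate pairs. The strategies in the next proof are in essence those of \cite{schmidt}; the only point of interest is the amount of choice they need.

\begin{lemma}
\label{degenerate}
(ZF+DC) If $(\alpha,\beta)$ is degenerate, then $G_d(T)$ is determined for all $d$ and $T$, and $G_d(\rho,T)$ is determined for $d\leq2$ and all $\rho$ and $T$.
\end{lemma}

\begin{proof}
Define $r_j$ by the formulas of Section 2. The rule of the game is still $|z_{j+1}-z_j|\leq r_j+r_{j+1}$. If $r_0\leq0$, Adam can return to $z_0$ at each of his moves. So he wins unless $T=\R^d$, in which case Eve wins.

Suppose that $r_0>0\geq r_1$. Eve can force the outcome to be any point $p$ with $|p-z_0|\leq r_0$: by always moving as close to $p$ as possible she maintains $|p-z_j|\leq r_j$ for even $j$. Adam can keep the outcome within $r_0$ of $z_0$: by always moving as close to $z_0$ as possible he maintains $|z_j-z_0|\leq r_0-r_j$ for even $j$. So Adam wins if he can start with a closed ball of radius $r_0$ around $z_0$ which misses $T$. Otherwise Eve wins, provided that she can select a point of $T$ in each such ball.

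Fix an enumerated countable dense subset of $T$. It provides the selection whenever the open ball meets $T$. With free radius this is always so, unless $T$ is not dense and Adam wins. With fixed radius it is enough, by Lemma~\ref{basic}(2), whose proof does not use nondegeneracy, to consider $d=2$. For a center $z$ whose open disc misses $T$, let $T_z$ be the intersection of $T$ with the bounding circle. If $T_z$ has at most two points, select the lexicographically first. Otherwise the convex hull of $T_z$ has nonempty interior. For two such centers $z\neq z'$, the sets $T_z$ and $T_{z'}$ lie in opposite closed half-planes of the perpendicular bisector of $z$ and $z'$, so these interiors are disjoint. Thus there are only countably many such centers, and countable choice finishes the selection.
\end{proof}

The negative answers announced in the introduction need nothing beyond Theorem~\ref{main} and the standard failure of Uniformization in $L(\R)$ (see \cite{solovay}).

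\begin{theorem}
Assume $\AD$ and $V=L(\R)$, and let $(\alpha,\beta)$ be nondegenerate. For every $\rho>0$ there is a set $T\subset\R^2$ such that $G_2(\rho,T)$ is not determined. There is also a set $T\subset\R$ such that $G_1(T)$ is not determined.
\end{theorem}

\begin{proof}
Let $A$ consist of all pairs $(x,y)$ such that $y$ is not ordinal definable from $x$. The reals cannot be wellordered, so every section of $A$ is nonempty. Every function $F:2^\omega\to2^\omega$ is ordinal definable from some real $x$, and then $(x,F(x))\notin A$. So Uniformization fails, and Theorem~\ref{main} applies.
\end{proof}

If $\AD$ holds, then $L(\R)$ satisfies $\AD$ and DC \cite{kechris}. So ZF+DC+$\AD$, if consistent, proves the determinacy of neither game.

For the exact strength we use one more result, due to Martin and Woodin (see \cite{CFJ} and \cite{larson}): in ZF+DC, the conjunction of $\AD$ and Uniformization is equivalent to $\AD_\R$. It is not used elsewhere in this paper.

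\begin{theorem}
(ZF+DC) Let $\alpha,\beta\in(0,1)$ and $\rho>0$. Then
\begin{enumerate}
\item either $(\alpha,\beta)$ is degenerate, and all the games $G_1(\rho,T)$, $G_2(\rho,T)$ and $G_d(T)$ are determined;
\item or $(\alpha,\beta)$ is nondegenerate, and the following hold:
\begin{enumerate}
\item the determinacy of all the games $G_1(\rho,T)$ is equivalent to $\AD$;
\item for each $d\geq2$, the determinacy of all the games $G_d(\rho,T)$ is equivalent to $\AD_\R$;
\item for each $d\geq1$, $\AD$ together with the determinacy of all the games $G_d(T)$ is equivalent to $\AD_\R$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The first alternative is Lemma~\ref{degenerate}. Item (a) is Theorem~\ref{main}(1) combined with Example~\ref{line}. In (b) and (c), $\AD_\R$ implies $\AD$ and determines Schmidt's games, since these are games with real moves. The converse implications follow from Theorem~\ref{main} and the theorem of Martin and Woodin.
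\end{proof}

We have not determined whether the mention of $\AD$ can be dropped from (c).

\end{document}
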